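# Regular Separability and Intersection Emptiness Can Have Any Two Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thinniyam and Zetzsche showed that for full trios, neither of regular separability and intersection emptiness reduces to the other. Their example with decidable separability involves two different language classes, and they asked for a simple example with a single class. We give one, based on the ranges of polynomials.

We also determine all Turing degrees that the two problems can have. For any two recursively enumerable degrees there is a unary language with the following property: the full trio, the full AFL and the substitution-closed full AFL that it generates have decidable emptiness, intersection emptiness of the first degree, and regular separability of the second. If the first degree is $\mathbf 0$, one can add closure under intersection. Finally, we show that in a full trio the two problems can be prescribed independently even up to polynomial-time reductions.

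## 1 Introduction

The *intersection emptiness problem* asks whether two given languages $K$ and $L$ are disjoint. It is the language-theoretic form of safety verification for two communicating systems. The *regular separability problem* asks for more, namely for a regular language that includes $K$ and avoids $L$. Such a separator is a finite proof of disjointness that can be checked against one language at a time.

For the usual classes of infinite-state systems, the two problems have the same status. Both are undecidable for context-free languages [SW76, Hun82] and for one-counter languages [CL17]. Both are decidable for Parikh automata [CCLP17], for well-structured transition systems under mild assumptions [CLM+18], and for vector addition systems [KM24]. It was conjectured in [CMR+17] that this agreement holds for all sufficiently robust *full trios*, that is, classes closed under rational transductions. Outside this setting, it fails for visibly pushdown languages [Kop16] and for infinite words [BMZ23].

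Thinniyam and Zetzsche [TZ19] showed that being a full trio is not enough. Their Theorem 4.1 gives a full trio with decidable intersection emptiness and undecidable regular separability. Their Theorem 5.2 gives the opposite behaviour, but only when the two input languages come from two different full trios, and they ask for a simpler, symmetric example. A recent account [OZ26] still names these two constructions as the only exceptions to the agreement, in decidability as well as in complexity.

This leaves open how far the independence goes. In both examples, separability is tied to the infinity problem, and closure under concatenation, star or substitution is not established. Stronger assumptions might therefore restore a reduction. *Which combinations of difficulty can occur in a single, robust language class?*

**Contribution.** We answer this question completely for Turing degrees, and we provide the requested example.

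1. For any two recursively enumerable (r.e.) degrees $\mathbf a,\mathbf b$, there is a substitution-closed full AFL, generated by one unary language, in which intersection emptiness has degree $\mathbf a$ and regular separability has degree $\mathbf b$. Emptiness and infinity are decidable, and downward closures are computable. For $\mathbf a=\mathbf 0$, the class can also be taken closed under intersection. In relativized form, this characterizes the possible triples of degrees of emptiness, intersection emptiness and regular separability (Theorem 4.1 and Corollary 4.2).
2. For incrementing automata whose predicates are ranges of polynomials over $\mathbb N$, regular separability is decidable and intersection emptiness is not (Theorem 5.1). Here intersection amounts to solving Diophantine equations in $\mathbb N$, and inseparability to solving them modulo every integer.
3. For any r.e. sets $A,B$, there is a full trio in which intersection emptiness is polynomial-time Turing equivalent to $A$, and regular separability to $B$ (Theorem 6.1). In particular, either problem can be in polynomial time while the other is undecidable.

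Incrementing automata are due to [TZ19]. Our variant with several counters and resets resembles the counter automata of [BC06]. Decomposing paths into a skeleton and simple cycles, and reducing regular separability to a question about numbers, are established techniques [CCLP17, CZ20]. For the emptiness problem alone, Vyalyi [Vya12] showed that one generator can realize any prescribed difficulty. Our main new tool is a pumping lemma that keeps track of forced equalities between counter values (Proposition 3.5).

## 2 Preliminaries

For $P\subseteq\mathbb N$, let $\mathtt a^P=\{\mathtt a^n\mid n\in P\}$. This language is regular if and only if $P$ is ultimately periodic. Unless stated otherwise, polynomials have coefficients in $\mathbb N$. A *valuation* assigns natural numbers to variables. Congruences and inequalities for valuations are meant entrywise. If $f$ is a nonconstant polynomial and $x\ge m$, then $f(x)\ge m$. We write $X\oplus Y$ for the Turing join of two sets.

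A *language class* is a collection of languages with a decidable set of finite representations. Closure properties are always meant effectively. A *full trio* is a class closed under rational transductions $L\mapsto TL$. A *full AFL* is a full trio closed under union, concatenation and star. A language $L\subseteq\Sigma^*$ is *unbounded* if for every $n$, some word of $L$ contains each letter of $\Sigma$ at least $n$ times.

**Problem 2.1.** For a class $\mathcal C$, we consider the following questions about given $K,L\in\mathcal C$.

- $\mathsf{Empty}(\mathcal C)$: Is $L$ empty?
- $\mathsf{Diag}(\mathcal C)$, the *diagonal problem*: Is $L$ unbounded?
- $\mathsf{IE}(\mathcal C)$: Is $K\cap L$ empty?
- $\mathsf{RS}(\mathcal C)$: Are $K$ and $L$ *separable*, that is, is there a regular $R$ with $K\subseteq R$ and $L\cap R=\emptyset$?

**Lemma 2.2.** *In a full trio, $\mathsf{Empty}$ reduces to each of the other three problems. Moreover, $\mathsf{RS}$ and the complement of $\mathsf{IE}$ are r.e. in $\mathsf{Empty}$.*

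*Proof.* A language is empty iff it is disjoint from itself, iff it is separable from itself. It is nonempty iff its image is unbounded under the transduction that maps every word to all of $\mathtt a^*$. An oracle for $\mathsf{Empty}$ lets us check any candidate separator and any candidate common word. ∎

**Definition 2.3.** *Expressions* are built from a symbol $G$ and from regular languages by rational transductions, substitutions and intersections. A substitution $\sigma(E)$ replaces each letter $b$ by the language of an expression $\sigma_b$. For $P\subseteq\mathbb N$, let $E(P)$ be the language of $E$ when $G$ stands for $\mathtt a^P$. We obtain four classes, each represented by its expressions:

- $\mathcal T(P)$ uses the expressions $TG$.
- $\mathcal F(P)$ uses the intersection-free expressions that substitute only into regular languages.
- $\mathcal S(P)$ uses all intersection-free expressions.
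- $\mathcal K(P)$ uses all expressions.

The first three are the full trio, the full AFL and the substitution-closed full AFL generated by $\mathtt a^P$. The last is in addition closed under intersection. Note that $E(P)$ is monotone in $P$, and regular if $P$ is ultimately periodic. The next lemma is proved in Appendix A.

**Lemma 2.4.** *Let $E$ be intersection-free and $R$ regular. If $E(P)\subseteq R$, then $E(P')\subseteq R$ for some ultimately periodic $P'\supseteq P$.*

## 3 Incrementing Automata

An incrementing automaton [TZ19] has one counter, which can only grow. At the end of the run, the counter is tested for membership in a predicate from a class $\mathcal P$ of finitely described subsets of $\mathbb N$. The accepted languages form a full trio $\mathcal I(\mathcal P)$. It consists of the finite unions of languages $T\mathtt a^P$ with $T$ rational and $P\in\mathcal P$ [TZ19, Lemma 3.2].

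Two finite unions are disjoint, or separable, iff all pairs of their members are [TZ19, Section 5]. For a pair $T_1\mathtt a^P$, $T_2\mathtt a^Q$, put
$$S=\{(u,v)\in\mathbb N^2\mid T_1\{\mathtt a^u\}\cap T_2\{\mathtt a^v\}\ne\emptyset\}.$$
A product construction yields, in polynomial time, a finite automaton *for $S$*. Its edges have effects $(0,0)$, $(1,0)$ or $(0,1)$, and $S$ is the set of total effects of its accepting paths. Applying Lemma 2.4 to a separator and to its complement gives the following.

**Lemma 3.1.** *The languages $T_1\mathtt a^P$ and $T_2\mathtt a^Q$ are disjoint iff $S\cap(P\times Q)=\emptyset$. They are separable iff $S\cap(P'\times Q')=\emptyset$ for some ultimately periodic $P'\supseteq P$ and $Q'\supseteq Q$.*

**Several counters and resets.** For the larger classes we need a richer model.

**Definition 3.2.** A *resetting automaton* $M$ is a finite automaton, whose initial state is not final, with finitely many counters that start at zero. An edge reads a letter, does nothing, increments a counter, or *tests* a counter. A test carries a *label* from a finite set and resets its counter to zero. A *path* is any sequence of consecutive edges. It is *accepting* if it leads from the initial state to a final state.

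Suppose the labels are $0$ and $1$. For $P\subseteq\mathbb N$, write $P_c=\{n\mid 2n+c\in P\}$. A test with label $c$ at counter value $n$ *succeeds for $P$* if $n\in P_c$. An accepting path is *$P$-valid* if all its tests succeed for $P$. The words read by these paths form the language $L_P(M)$.

The product $M_1\times M_2$ uses disjoint counters, synchronizes on letters and interleaves all other edges. The following routine fact is proved in Appendix B.

**Lemma 3.3.** *From an expression $E$ one can compute a resetting automaton $M$ with $L_P(M)=E(P)$ for all $P$.*

**Patterns.** For the rest of this section, fix a resetting automaton with arbitrary labels. The tests of a counter $i$ cut a path $u$ into pieces. Each piece gives a *record* $((i,\alpha,\beta),n)$ of $u$. Here $n$ is the number of increments of $i$ in the piece, and $\alpha,\beta$ are the labels of the tests before and after it, with $\bot$ if there is no such test. We call $(i,\alpha,\beta)$ the *tag*. The record is *initial* if $\alpha=\bot$ and *final* if $\beta=\bot$. Every path also has a *dummy* record with a special tag and value $0$.

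A *scheme* is a term built from edges by concatenation and by powers with variables as exponents.

**Definition 3.4.** A *pattern* $\Phi$ consists of two states, a scheme, and a finite set of records whose values are polynomials. This set contains the dummy, and exactly one initial and one final record for each counter. For every valuation $x$, the scheme must evaluate to a path $\Phi(x)$ between the two states, and each record of $\Phi(x)$ must be of the form $(\tau,f(x))$ for a record $(\tau,f)$ of $\Phi$.

A pattern $\Phi$ *covers* a pattern $\Psi$ if they have the same two states and the following holds. Whenever $(\tau,f)$ and $(\tau',f')$ are records of $\Phi$, not necessarily distinct, such that $f-f'$ is constant, $\Psi$ has records $(\tau,g)$ and $(\tau',g')$ with $g-g'=f-f'$.

Paths are patterns without variables, and covering is transitive. If $\Phi$ covers a path $u$, then:

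- every tag of $\Phi$ occurs in $u$;
- every constant record of $\Phi$ is a record of $u$, by comparison with the dummy;
- if two tags have the same polynomial in $\Phi$, then they occur with a common value in $u$.

A pattern *tests* a counter if its initial record for that counter is not final.

**Proposition 3.5.** *Given a resetting automaton, one can compute finitely many patterns $\Phi$, each with a regular set $U_\Phi$ of paths that it covers, such that every nonempty path lies in some $U_\Phi$.*

The proof uses two operations. The first is the *product* $\Phi\Psi$ of patterns with matching states, whose variables we rename to be disjoint. Its scheme is the concatenation of the two schemes. Its records are the non-final records of $\Phi$, the non-initial records of $\Psi$, and one *glued* record for each counter $i$. The glued record is $((i,\alpha,\beta),f+g)$, where $((i,\alpha,\bot),f)$ is final in $\Phi$ and $((i,\bot,\beta),g)$ is initial in $\Psi$. On paths, the product is concatenation.

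**Lemma 3.6.** *If $\Phi$ covers $\Phi'$ and $\Psi$ covers $\Psi'$, then $\Phi\Psi$ covers $\Phi'\Psi'$.*

*Proof.* Each record of $\Phi\Psi$ is the sum of a record of $\Phi$ and a record of $\Psi$, where either may be the dummy. Records of $\Phi'$ and $\Psi'$ with the same tags combine in the same way. Since the variables are disjoint, $(f+g)-(f'+g')$ is constant only if $f-f'$ and $g-g'$ are. Now apply the two hypotheses. ∎

The second operation handles products of unbounded length.

**Lemma 3.7.** *Let $\Theta$ be a finite set of patterns that all test exactly the counters in a set $J$. One can partition the words $\theta_1\cdots\theta_m\in\Theta^+$ with matching states into finitely many regular sets, and compute for each set a pattern that covers the products of all its words.*

*Proof.* For a word $w=\theta_1\cdots\theta_m$, put $\theta_0=\theta_{m+1}=\bot$ and
$$v_j=(\theta_{j-1},\theta_j,\theta_{j+1},\,j\bmod 3).$$
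Let $H(w)$ be the graph with vertices $v_j$ and edges $(v_j,v_{j+1})$. The *source* $v_1$ and the *sink* $v_m$ are recognizable by their $\bot$ entries and lie on no cycle. There are finitely many such graphs, and the words with a given graph form an effectively regular set. This is our partition.

Fix a graph $H$ that occurs, and one word with this graph. We call the walk $v_1,v_2,\ldots$ of that word the *spine*. It visits every vertex of $H$.

*Construction.* For each vertex $v$, let $\theta_v$ be a copy of its middle pattern with fresh variables. For each simple cycle $C$ of $H$, take a new variable $z_C$ and insert the power $C^{z_C}$ into the spine at a visit to a vertex of $C$. The resulting walk visits $v$ exactly
$$n_v=n_v^0+\sum_{C\ni v}z_C$$
times, where $n_v^0\ge1$. Replacing each $v$ by the scheme of $\theta_v$ gives the scheme of our pattern $\Phi$.

The *local* records of $\Phi$ are:

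- the records of each $\theta_v$ that are neither initial nor final, including the dummy;
- for $i\in J$, the initial record of the source and the final record of the sink;
- for $i\in J$ and each edge $(v,v')$, the record glued from $\theta_v$ and $\theta_{v'}$.

The *global* records are $((i,\bot,\bot),F_i)$ for $i\notin J$. Here $F_i=\sum_v n_vf_{v,i}$, and $f_{v,i}$ is the value of the record $(i,\bot,\bot)$ in $\theta_v$. Every factor tests all counters of $J$, so a piece of such a counter meets at most two consecutive factors. Hence $\Phi$ is a pattern.

*Covering.* Let $w=\theta_1\cdots\theta_m$ be any word with $H(w)=H$. Let $\Pi$ be its product, with separate variables for each position. A local record of $\Phi$ stems from one vertex or one edge, which we call its *support*. Placing the support at consecutive positions of $w$ with the same middle patterns, and renaming variables accordingly, gives a record of $\Pi$ with the same tag. For initial and final records we must use position $1$ and $m$, respectively. We call the result a *lift*. Lifts exist because the walk $v_1,\ldots,v_m$ of $w$ uses all of $H$.

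Consider two records of $\Phi$ with constant difference $d$. Note that $d$ is preserved by any renaming of variables, injective or not.

*Case 1: both records are local.* If both are constant, any lifts will do. Otherwise they share a variable, so some vertex $v$ lies in both supports. Choose $j$ with $v_j=v$. All predecessors of $v$ in $H$ have middle pattern $\theta_{j-1}$ and residue $j-1$. All successors have middle pattern $\theta_{j+1}$ and residue $j+1$. In particular, $v$, its predecessors and its successors form three disjoint sets. Rename their variables to those of positions $j$, $j-1$ and $j+1$, respectively. This maps both records to lifts.

*Case 2: one value is $F_i$ and the other is a local $g$.* No $z_C$ occurs in $g$, and all coefficients are nonnegative. Hence $f_{v,i}=0$ for every $v$ on a cycle. Every other vertex has $n_v=1$ and occurs at exactly one position of $w$. Rename its variables to those of that position. Also choose an occurrence of the support of $g$ in the walk of $w$, and rename accordingly. The two prescriptions are compatible. Together they map $g$ to a lift and $F_i$ to the record $(i,\bot,\bot)$ of $\Pi$.

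*Case 3: the values are $F_i$ and $F_{i'}$.* Set all $z_C$ to zero. Since $n_v^0\ge1$ and different vertices have disjoint variables, each $d_v=f_{v,i}-f_{v,i'}$ is constant. Regard $d_v$ as the weight of $v$. The spine has weight $d$, and the coefficient of $z_C$ shows that each simple cycle has weight $0$. So all closed walks have weight $0$. Consequently, two walks with the same endpoints inside a strongly connected component have the same weight, since both can be closed by the same return walk.

As a single walk uses all edges of $H$, the components form a chain. There is exactly one edge between consecutive components, and there are no other edges between components. Therefore all walks from source to sink have weight $d$. The weight of the walk of $w$ is the difference of the two corresponding records of $\Pi$. ∎

*Proof of Proposition 3.5.* We treat the nonempty paths that test exactly the counters in $J$, by induction on $|J|$. For $J=\emptyset$, apply Lemma 3.7 to the edges that are not tests.

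For $J\neq\emptyset$, cut a path greedily as $u_1\cdots u_mu'$, where each $u_j$ is a shortest factor testing all of $J$ and $u'$ tests a proper subset. Each $u_j$ consists of a path that tests a proper subset of $J$, followed by one edge. We omit empty factors. By induction and Lemma 3.6, we obtain a finite set $\Theta$ of patterns testing exactly $J$, with regular sets $U_\theta$ that contain all possible $u_j$.

Apply Lemma 3.7 to $\Theta$, and substitute $U_\theta$ for $\theta$ in the resulting regular sets. By Lemma 3.6 and transitivity, this takes care of $u_1\cdots u_m$. One more product takes care of $u'$. ∎

## 4 Prescribed Degrees for Intersection and Regular Separability

We now construct generators for which all four problems have prescribed degrees. The case $X=\emptyset$ of the following theorem is the one with decidable emptiness.

**Theorem 4.1.** *Let $X\subseteq\mathbb N$, and let $A,B\subseteq\mathbb N$ be r.e. in $X$. There is a set $P\subseteq\mathbb N$, computable from $X$, such that the problems are Turing equivalent to the following sets.*

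| Class | $\mathsf{Empty}$ and $\mathsf{Diag}$ | $\mathsf{IE}$ | $\mathsf{RS}$ |
|---|---|---|---|
| $\mathcal T(P)$, $\mathcal F(P)$, $\mathcal S(P)$ | $X$ | $X\oplus A$ | $X\oplus B$ |
| $\mathcal K(P)$ | $X\oplus A$ | $X\oplus A$ | $X\oplus A\oplus B$ |

This leaves no room for any constraint beyond Lemma 2.2.

**Corollary 4.2.** *Turing degrees $\mathbf d,\mathbf a,\mathbf b$ are the degrees of $\mathsf{Empty}$, $\mathsf{IE}$, $\mathsf{RS}$ in some full trio if and only if $\mathbf a,\mathbf b\ge\mathbf d$ and both are r.e. in $\mathbf d$. The class can then be chosen as a substitution-closed full AFL. It can moreover be chosen closed under intersection if and only if $\mathbf a=\mathbf d$.*

*Proof.* Necessity follows from Lemma 2.2 and the fact that closure under intersection reduces $\mathsf{IE}$ to $\mathsf{Empty}$. For sufficiency, use $\mathcal S(P)$, or $\mathcal K(P)$ with $A=\emptyset$. ∎

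In a full trio, a decidable diagonal problem yields decidable infinity, computable downward closures [Zet15], and decidable separability by piecewise testable languages [CMR+17]. So none of these assumptions restores a reduction. Our lower bounds use only languages $T\mathtt a^P$ and their intersections, so they hold for every representation of the classes.

**A generic colouring.** The idea is to colour $\mathbb N$ so that tests can be satisfied independently, unless two of them are forced to see the same number. We use a standard finite-extension argument.

**Lemma 4.3.** *There is a computable $\chi\colon\mathbb N\to\{0,1\}$ with the following property. For every finite set $F$ of nonconstant polynomials, every $\gamma\colon F\to\{0,1\}$, every valuation $x_0$ and every $m\ge1$, there is a valuation $x\equiv x_0\pmod m$ with $x\ge m$ and $\chi(f(x))=\gamma(f)$ for all $f\in F$.*

*Proof.* Enumerate all tuples $(F,\gamma,x_0,m)$. When a tuple is treated, $\chi$ is defined on some interval $[0,n)$. Choose $x\equiv x_0\pmod m$ with $x\ge\max(m,n)$ at which the polynomials in $F$ take distinct values. This is possible because the product of their differences is a nonzero integer polynomial, which cannot vanish on a product of infinite sets. All values $f(x)$ are at least $n$, so we can extend $\chi$ to a longer interval as required. ∎

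In particular, each colour meets every infinite arithmetic progression.

**The generator.** A resetting automaton with labels $0,1$ has *size at most $e$* if it has at most $e$ states, $e$ letters and $e$ counters. We number these consecutively, so there are finitely many such automata.

We define a computable sequence $1=q_0,q_1,q_2,\ldots$, in which each term is a proper multiple of the previous one. Suppose $q_e$ is known and $M$ has size at most $e$. Let $M_e$ be $M$ with the counter values modulo $q_e$ stored in the state. In $M_e$, a test has label $(c,r)$, where $c$ is its old label and $r\in[0,q_e)$ is the residue of the tested value. We identify the accepting paths of $M$ and $M_e$. Let $\mathrm{Pat}_e(M)$ consist of those patterns from Proposition 3.5 for $M_e$ that lead from the initial state to a final state.

For each such $M$, each $\Phi\in\mathrm{Pat}_e(M)$ and each colouring $\gamma$ of the nonconstant polynomials of $\Phi$, compute a valuation $x^\gamma\ge1$ with $\chi(f(x^\gamma))=\gamma(f)$ for these polynomials. Choose $q_{e+1}$ so large that, in all these finitely many cases,
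$$f(x^\gamma)<q_{e+1}\quad\text{for every polynomial $f$ of $\Phi$, constant or not.}\tag{1}$$

The *rows* $N_j=q_j\mathbb N\setminus q_{j+1}\mathbb N$ are infinite periodic sets that partition the positive integers. Let $A_s$ and $B_s$ be the sets enumerated within $s$ steps with oracle $X$. For $i\in B$, let $s(i)$ be the least $s$ with $i\in B_s$. We define $P$ through $P_0$ and $P_1$. Let $0\notin P_c$, and for $n\ge1$ put
$$
n\in P_c\iff
\begin{cases}
n\ne q_{3i}\ \text{ or }\ i\in X & \text{if } n\in N_{3i},\\
\chi(n)=c\ \text{ or }\ i\in A_n & \text{if } n\in N_{3i+1},\\
\chi(n)=c & \text{if } n\in N_{3i+2}\text{ and } i\notin B,\\
\chi(n\bmod q_{s(i)})=c & \text{if } n\in N_{3i+2}\text{ and } i\in B.
\end{cases}
$$
If $s(i)>n$, then $q_{s(i)}>n$ and the last two conditions agree. So it suffices to know $B_n$, and $P$ is computable from $X$.

**Lemma 4.4.** *The sets in Theorem 4.1 reduce to the corresponding problems.*

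*Proof.* For a given regular set $\mathtt a^Y$, the language $\mathtt a^{P_c\cap Y}$ is effectively in $\mathcal T(P)$. We have $i\in X$ iff $P_0\cap\{q_{3i}\}\neq\emptyset$. We have $i\in A$ iff $P_0\cap N_{3i+1}$ meets $P_1\cap N_{3i+1}$.

Now consider $P_0\cap N_{3i+2}$ and $P_1\cap N_{3i+2}$. If $i\in B$, they are disjoint and periodic, hence separable. If $i\notin B$, both meet every infinite progression in the row. An ultimately periodic superset of the first then contains almost all of the row, and so meets the second.

The remaining reductions follow from Lemma 2.2 and from closure of $\mathcal K(P)$ under intersection. ∎

**Conflicts.** For the upper bounds, we use three unions of rows $D^-\subseteq D^0\subseteq D^+$:
$$D^-=\bigcup_{i\in B}N_{3i+2},\qquad D^0=\bigcup_{i\in\mathbb N}N_{3i+2},\qquad D^+=D^0\cup\bigcup_{i\notin A}N_{3i+1}.$$
On $D^+$, the sets $P_0$ and $P_1$ are disjoint. On each row of $D^-$, they are periodic. On $D^+\setminus D^-$, they are the colour classes of $\chi$.

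Given $M$, choose a multiple $e$ of $3$ that bounds its size. From now on, "pattern" means a member of $\mathrm{Pat}_e(M)$. A residue $r\in[1,q_e)$ lies in a row $N_j$ with $j<e$, and every $n\equiv r\pmod{q_e}$ lies in the same row. A *test* $(c,r,f)$ of a pattern is a record with tag $(\cdot,\cdot,(c,r))$ and value $f$.

A pattern is *consistent* if each of its tests $(c,r,f)$ satisfies two conditions:

- **(C1)** If $f$ is constant, then $f\in P_c$.
- **(C2)** If $r\in N_{3i+2}$ and $i\in B_e$, then $\chi(r\bmod q_{s(i)})=c$.

Consistency is decidable in $X$. A *$D$-conflict* is a pair of tests $(0,r,f)$ and $(1,r',f)$ with the same nonconstant polynomial $f$ and with $r,r'\in D$.

Finally, define $P^*\supseteq P$ by adding to both $P_0$ and $P_1$ every $n\ge q_{e+1}$ that lies in no row $N_j\subseteq D^-$ with $j<e$. This set is ultimately periodic.

**Lemma 4.5.** *Suppose $\Phi$ covers an accepting path $u$.*

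*(a) If $u$ is $P^*$-valid, then $\Phi$ is consistent and has no $D^-$-conflict.*

*(b) If $\Phi$ has a $D^+$-conflict among the counters of a set $I$, then some test of $u$ on $I$ fails for $P$.*

*Proof.* A constant test of $\Phi$ is performed by $u$. By (1), its value is below $q_{e+1}$, where $P^*_c$ and $P_c$ agree. This gives (C1). For (C2), note that $u$ performs a test with label $(c,r)$. Its value lies in the row of $r$, where $P_c^*$ and $P_c$ agree, and $q_{s(i)}$ divides $q_e$.

A conflict in $\Phi$ yields two tests of $u$, on the same counters, with labels $(0,r)$ and $(1,r')$ and a common value $n$. Then $r=r'$, and $n$ lies in the row of $r$. If this row is in $D^+$, then $n\notin P_0\cap P_1$. If it is in $D^-$, then $n\notin P^*_0\cap P^*_1$. ∎

**Lemma 4.6.** *Let $\Phi$ be consistent and without $D^-$-conflict. There is a valuation $x_0$ such that the following hold for every $m\ge1$.*

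*(a) If $\Phi$ has no $D^+$-conflict among the counters of a set $I$, then there is $x\equiv x_0\pmod m$ with $x\ge m$ such that all tests of $\Phi(x)$ on $I$ succeed for $P$.*

*(b) If $P'\supseteq P$ is ultimately periodic, then $\Phi(x)$ is $P'$-valid for some $x\ge m$.*

*Proof.* Choose $\gamma$ with $\gamma(f)=c$ for all nonconstant tests $(c,r,f)$ with $r\in D^-$, and let $x_0=x^\gamma$. Choose $k>e$ such that $A_k$ and $B_k$ contain all elements of $A$ and $B$, respectively, that are below $e$.

Consider any $x\equiv x_0\pmod{mq_k}$ with $x\ge mq_k$, and a test $(c,r,f)$ that the path $\Phi(x)$ performs at the value $n=f(x)$. If $f$ is constant, the test succeeds for $P$ by (C1). Otherwise, we have
$$n\ge q_k,\qquad n\equiv r\pmod{q_e},\qquad n\equiv f(x_0)\pmod{q_k},\qquad 0<f(x_0)<q_{e+1}.$$
In the following cases, $n\in P_c$.

- If $r=0$, then $q_e$ divides $n$ but $q_{e+1}$ does not. So $n\in N_e$ and $n\ne q_e$, and $e$ is a multiple of $3$.
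- If $r\in N_{3i}$, then $n\neq q_{3i}$.
- If $r\in N_{3i+1}$ with $i\in A$, then $i\in A_n$, since $n\ge q_k\ge k$.
- If $r\in N_{3i+2}$ with $i\in B$ and $s(i)\le e$, then (C2) applies.
- If $r\in N_{3i+2}$ with $i\in B$ and $e<s(i)\le k$, then $n\bmod q_{s(i)}=f(x_0)$. This number has colour $\gamma(f)=c$.

Only the nonconstant tests with $r\in D^+\setminus D^-$ remain. They succeed for $P$ iff $\chi(n)=c$.

In (a), the remaining tests on $I$ demand at most one colour for each polynomial. Lemma 4.3 provides an $x$ as above that meets these demands.

In (b), let $N_j\subseteq D^+\setminus D^-$ with $j<e$. The set $N_j\setminus P'_c$ is ultimately periodic and avoids the colour $c$, so it is finite. Hence every sufficiently large $x$ as above will do. ∎

We can now read off the algorithms, starting with the largest class.

**Lemma 4.7.** *For $\mathcal K(P)$, the problems $\mathsf{Empty}$, $\mathsf{IE}$ and $\mathsf{Diag}$ are decidable in $X\oplus A$.*

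*Proof.* By Lemma 2.2 and closure under intersection, it suffices to treat $\mathsf{Diag}$. Translate the input into an automaton by Lemma 3.3. For each letter, add a counter that counts its occurrences and is never tested. Call the result $M$. A pattern is *growing* if its records $(i,\bot,\bot)$ for all these counters $i$ are nonconstant. We claim that
$$L_P(M)\text{ is unbounded}\iff\text{some consistent growing pattern has no $D^+$-conflict.}\tag{2}$$

If $L_P(M)$ is unbounded, take a $P$-valid path that reads each letter at least $q_{e+1}$ times. A pattern covering it is growing by (1). It is consistent and free of $D^+$-conflicts by Lemma 4.5. The converse follows from Lemma 4.6(a), with $I$ the set of all counters and $m$ arbitrarily large. The right-hand side of (2) is decidable in $X\oplus A$. ∎

**Lemma 4.8.** *$\mathsf{RS}(\mathcal K(P))$ is decidable in $X\oplus A\oplus B$.*

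*Proof.* Let $M_1,M_2$ be automata for the inputs, with sets of counters $I_1,I_2$, and let $M=M_1\times M_2$. Call a pattern a *witness* if it is consistent, has no $D^-$-conflict, and has no $D^+$-conflict within $I_1$ or within $I_2$. We show that the languages are inseparable iff there is a witness. This is decidable with the given oracle.

Suppose $\Phi$ is a witness, and let $\varphi$ be a morphism from words to a finite monoid. Choose $m$ such that $y^n=y^{n'}$ for all elements $y$ of the monoid whenever $n,n'\ge m$ and $n\equiv n'\pmod m$. Lemma 4.6(a), applied to $I_1$ and to $I_2$, gives valuations $x_1,x_2\ge m$ that are congruent modulo $m$. The path $\Phi(x_h)$ reads a word $w_h\in L_P(M_h)$. Induction on the scheme shows $\varphi(w_1)=\varphi(w_2)$. So no language recognized by $\varphi$ is a separator.

Now suppose there is no witness. For $h=1,2$, let $V_h$ consist of the projections to $M_h$ of the paths in those $U_\Phi$ for which $\Phi$ has a $D^+$-conflict within $I_h$. This set is regular. By Lemma 4.5(b), it contains no $P$-valid path. Let $R_h$ be the set of words read by $P^*$-valid paths of $M_h$ outside $V_h$. Then $R_h$ is regular and includes $L_P(M_h)$.

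A word in $R_1\cap R_2$ would give a $P^*$-valid path of $M$ whose projections avoid $V_1$ and $V_2$. This path lies in some $U_\Phi$, and $\Phi$ would be a witness by Lemma 4.5(a). Hence $R_1$ is a separator. ∎

The next lemma completes the proof of Theorem 4.1, because $\mathcal T(P)\subseteq\mathcal F(P)\subseteq\mathcal S(P)\subseteq\mathcal K(P)$ effectively.

**Lemma 4.9.** *$\mathsf{RS}(\mathcal S(P))$ is decidable in $X\oplus B$, and $\mathsf{Diag}(\mathcal S(P))$ is decidable in $X$.*

*Proof.* Let $E_1,E_2$ be intersection-free, and let $M$ be an automaton for $E_1\cap E_2$. We claim that $E_1(P)$ and $E_2(P)$ are inseparable iff some consistent pattern has no $D^-$-conflict. This is decidable in $X\oplus B$.

If there is no such pattern, then $E_1(P^*)\cap E_2(P^*)=\emptyset$ by Lemma 4.5(a). So $E_1(P^*)$ is a regular separator. Conversely, suppose a separator exists. Apply Lemma 2.4 to it and to its complement, and intersect the two resulting sets. This gives an ultimately periodic $P'\supseteq P$ with $L_{P'}(M)=\emptyset$. By Lemma 4.6(b), there is no such pattern.

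For $\mathsf{Diag}$, let $E$ be intersection-free and construct $M$ as in Lemma 4.7. We claim that (2) remains true with $D^0$ in place of $D^+$, which makes its right-hand side decidable in $X$. One direction follows from $D^0\subseteq D^+$.

For the other, let $\Phi$ be consistent, growing and free of $D^0$-conflicts, hence of $D^-$-conflicts. Suppose $E(P)$ is not unbounded. Then for some $m$, it is included in the regular set of words in which some letter occurs fewer than $m$ times. By Lemma 2.4, so is $E(P')$ for some ultimately periodic $P'\supseteq P$. This contradicts Lemma 4.6(b). ∎

## 5 Decidable Regular Separability and Undecidable Intersection

Theorem 4.1 already yields symmetric examples, but its generator is made for the purpose. Here we give an example with a one-line definition. Let $\mathsf{Poly}$ be the class of predicates
$$p(\mathbb N^k),\qquad p\in\mathbb N[x_1,\ldots,x_k],$$
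each represented by its polynomial $p$.

**Theorem 5.1.** *$\mathsf{RS}(\mathcal I(\mathsf{Poly}))$ is decidable, and $\mathsf{IE}(\mathcal I(\mathsf{Poly}))$ is undecidable.*

By Lemma 2.2, emptiness is decidable as well. The proof rests on two results from number theory.

- It is undecidable whether an equation $f=g$ between given polynomials over $\mathbb N$ has a solution in $\mathbb N$ [Mat70].
- It is decidable whether a given finite system of polynomial equations over $\mathbb Z$ has a solution in $\mathbb Z/m\mathbb Z$ for every $m\ge1$. This goes back to Ax [Ax67, Ax68]. It is also a special case of the decidability of the first-order theory of the class of all rings $\mathbb Z/m\mathbb Z$ [DM23].

**Lemma 5.2.** *$\mathsf{IE}(\mathcal I(\mathsf{Poly}))$ is undecidable.*

*Proof.* The polynomial $(u+v)^2+u$ is injective on $\mathbb N^2$. Iterating it gives an injective polynomial $\pi\colon\mathbb N^{k+1}\to\mathbb N$. The ranges of $\pi(x,f(x))$ and $\pi(x,g(x))$ intersect iff $f(x)=g(x)$ has a solution in $\mathbb N^k$. ∎

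Write $u\approx_m v$ if $u=v$, or if $u,v\ge m$ and $u\equiv v\pmod m$. A set is ultimately periodic iff it is a union of $\approx_m$-classes for some $m$. A system of equations $f_j=g_j$ is *locally solvable* if for every $m\ge1$, some valuation $x$ satisfies $f_j(x)\approx_m g_j(x)$ for all $j$.

If $m$ divides $m'$, then $\approx_{m'}$ refines $\approx_m$. This has the following consequence.

$(*)$ If, for every sufficiently large $m$, one of finitely many given systems is solvable modulo $\approx_m$, then one of them is locally solvable.

**Lemma 5.3.** *Local solvability is decidable.*

*Proof.* We use induction on the number of variables. Suppose some equation has a nonconstant side $f$ and a constant side $d$. For $m>d$, every solution modulo $\approx_m$ satisfies $f(x)=d$, so some variable has a value of at most $d$. Consider the finitely many systems obtained by substituting such a value for one variable. By $(*)$, our system is locally solvable iff one of them is.

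Otherwise, each equation has two constant sides or two nonconstant sides. We check the former directly. The latter are solvable modulo $\approx_m$ iff they are solvable in $\mathbb Z/m\mathbb Z$, because adding $m$ to all variables makes every side at least $m$. So Ax's algorithm applies. ∎

**Lemma 5.4.** *$\mathsf{RS}(\mathcal I(\mathsf{Poly}))$ is decidable.*

*Proof.* It suffices to consider $T_1\mathtt a^P$ and $T_2\mathtt a^Q$, where $P$ and $Q$ are the ranges of $p(x)$ and $q(y)$. By Parikh's theorem [Par66], the relation $S$ of Lemma 3.1 is effectively a finite union of sets $\{(g(z),h(z))\mid z\in\mathbb N^\ell\}$, with polynomials $g,h$ of degree at most one.

By Lemma 3.1, the languages are inseparable iff for every $m$, some $(u,v)\in S$ satisfies $u\approx_m p(x)$ and $v\approx_m q(y)$ for suitable $x,y$. By $(*)$, this holds iff one of the finitely many systems
$$p(x)=g(z),\qquad q(y)=h(z)$$
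is locally solvable. Now apply Lemma 5.3. ∎

## 6 Prescribed Complexity for Intersection and Regular Separability

The reductions in Section 4 are far from efficient. For automata with a single test, a variant of the construction works in polynomial time.

**Theorem 6.1.** *Let $A,B\subseteq\{0,1\}^*$ be r.e. There is a predicate class $\mathcal P$ such that $\mathsf{Empty}(\mathcal I(\mathcal P))$ is in polynomial time, $\mathsf{IE}(\mathcal I(\mathcal P))$ is polynomial-time Turing equivalent to $A$, and $\mathsf{RS}(\mathcal I(\mathcal P))$ is polynomial-time Turing equivalent to $B$.*

A *line* is a polynomial $at+b$ in one variable $t$, and its *size* is $\max(a,b)$. The following substitute for Proposition 3.5 is proved in Appendix C.

**Lemma 6.2.** *From an $e$-state automaton for $S\subseteq\mathbb N^2$, one can compute in polynomial time a set $\mathcal L$ of pairs of lines of size at most $3e^2$ with two properties.*

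1. *We have $(f(t),g(t))\in S$ for all $(f,g)\in\mathcal L$ and $t\in\mathbb N$.*
2. *Each $(u,v)\in S$ is covered by some $(f,g)\in\mathcal L$, in this sense: $f=u$ if $f$ is constant, $g=v$ if $g$ is constant, and $u=v$ if $f=g$.*

*Proof of Theorem 6.1.* We first define a colouring $\kappa=(\kappa_1,\kappa_2)\colon\mathbb N\to\{0,1\}^2$. List all tuples of two distinct nonconstant lines $f,g$ and two colours, in order of the size of the larger line. For the $j$-th tuple, take the least $t\ge j$ for which $f(t)$ and $g(t)$ are distinct and still uncoloured, and give them the two colours. Then $t\le5j$. Numbers that are never chosen get the colour $(0,0)$.

Only the first $n$ tuples can affect $\kappa(n)$, so $\kappa(n)$ is computable in time polynomial in $n$. Moreover, there is a polynomial bound $W=W(e)\ge3e^2$ with the following property. Any one or two distinct nonconstant lines of size at most $3e^2$ take any prescribed colours at some $t$ where their values are at most $W$. In particular, each colour meets every infinite progression.

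Let $A_n$ and $B_n$ be the sets of words accepted within $n$ steps by fixed machines for $A$ and $B$. The class $\mathcal P$ consists of $\mathbb N$ and the following predicates, each represented by its name and indices:
$$Y_{w,c}=\{n\mid \kappa_1(n)=c\text{ or }w\in A_n\},\qquad Z_{w,c}=\{n\mid\kappa_2(n)=c\text{ and }w\notin B_n\}.$$
Then $Y_{w,0}$ meets $Y_{w,1}$ iff $w\in A$. Also, $\mathtt a^{Z_{w,0}}$ and $\mathtt a^{Z_{w,1}}$ are separable iff $w\in B$. This gives the lower bounds.

For the upper bounds, consider $T_1\mathtt a^P$ and $T_2\mathtt a^Q$, with an $e$-state automaton for $S$. If $P=Z_{w,c}$ with $w\in B_W$, then we can list $P$ and rewrite the first language as $T_1'\mathtt a^{\mathbb N}$. We treat $Q$ likewise. Each rewriting increases $e$ and $W$ polynomially, and it happens at most twice. Afterwards, a predicate $Y_{w,c}$ contains all $n\le W$ with $\kappa_1(n)=c$, and a predicate $Z_{w,c}$ contains all $n\le W$ with $\kappa_2(n)=c$. Call $P$ and $Q$ *opposite* if they are both of type $Y$, or both of type $Z$, with different values of $c$.

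*Intersection.* Suppose $(u,v)\in S\cap(P\times Q)$ is covered by $(f,g)$. Constant lines then have correct values, and nonconstant lines can be given suitable colours. So $P\times Q$ contains a point of $S\cap[0,W]^2$, unless $f=g$ is nonconstant and $P,Q$ are opposite. In that case $u=v\in P\cap Q$, which leads to the following situation:

$(\dagger)$ $P=Y_{w,c}$ and $Q=Y_{w',1-c}$, the set $\mathcal L$ contains a nonconstant pair $(f,f)$, and $w\in A$ or $w'\in A$.

Conversely, under $(\dagger)$ one predicate is cofinite and the other contains infinitely many values of $f$, so the languages intersect. It therefore suffices to search $[0,W]^2$ and to check $(\dagger)$. The oracle $A$ is needed only if the first two conditions of $(\dagger)$ hold. In particular, taking $\Sigma^*$ with predicate $\mathbb N$ as the second language decides emptiness without an oracle.

*Separability.* The oracle $B$ tells us whether $P$ or $Q$ is finite. If so, one language is regular, and separability equals disjointness. This we decide without $A$, since one predicate has type $Z$.

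Otherwise, $P$ and $Q$ meet every infinite progression, so their ultimately periodic supersets are cofinite. If $\mathcal L$ contains a pair of two nonconstant lines, then the languages are inseparable by Lemma 3.1. If not, let $P'$ and $Q'$ arise from $P$ and $Q$ by adding all numbers above $W$. A point of $S\cap(P'\times Q')$ is covered by a pair with at least one constant line, and this pair yields a point of $S\cap(P\times Q)$ as above. So separability again equals disjointness, and $(\dagger)$ fails without a query to $A$. ∎

## 7 Conclusion

For full trios, the Turing degrees of intersection emptiness and regular separability are related only through the emptiness problem. Closure under union, concatenation, star and substitution changes nothing, and closure under intersection adds only the obvious constraint.

The two remaining classical closure properties leave no room for such examples. A full AFL closed under nested iterated substitution contains the context-free languages, so both problems are undecidable. A Boolean-closed full trio with a non-regular member contains all r.e. languages [ZKL17]. So if its emptiness problem is decidable, it contains only regular languages, and the two problems coincide.

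Theorem 6.1 is weaker than Theorem 4.1 in two respects. It does not give closure under concatenation or star, and it relies on the chosen representation of the predicates. We do not know whether it holds for full AFLs with a single generator. It would also be interesting to see whether the gap between local and global solvability behind Theorem 5.1 appears in a class of systems already used in verification.

## A Proof of Lemma 2.4

We use induction on $E$. For $E=G$, take $P'=\{n\mid\mathtt a^n\in R\}$. For a regular language, take $P'=\mathbb N$. For $E=TE_0$, apply the induction hypothesis to $E_0$ and the regular set $\{w\mid T\{w\}\subseteq R\}$.

Now let $E=\sigma(E_0)$, and let $\varphi$ be a morphism to a finite monoid that recognizes $R$. For each letter $b$, put $R_b=\varphi^{-1}(\varphi(\sigma_b(P)))$. Let $R_0$ be the set of words $b_1\cdots b_n$ with $R_{b_1}\cdots R_{b_n}\subseteq R$. This set is recognized by the monoid of subsets of the finite monoid, and it includes $E_0(P)$.

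Apply the induction hypothesis to $(E_0,R_0)$ and to each $(\sigma_b,R_b)$, and let $P'$ be the intersection of the resulting sets. By monotonicity, $E(P')\subseteq R$. ∎

## B Proof of Lemma 3.3

We use induction on $E$ and maintain that every accepting path ends with all counters at zero.

For $G$, the automaton repeatedly reads $\mathtt{aa}$ and increments its counter. It then either performs a test with label $0$, or reads $\mathtt a$ and performs a test with label $1$. Regular languages need no counters. For a transduction, take the usual product with the transducer and keep all counter operations. For an intersection, take $M_1\times M_2$.

For $\sigma(E_0)$, replace each edge that reads $b$ by a copy of the automaton for $\sigma_b$ on fresh counters. The invariant ensures that the copy is always entered with these counters at zero. Finally, a fresh initial state ensures that the initial state is not final. ∎

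## C Proof of Lemma 6.2

Let $\mathcal L$ consist of all pairs $(u_0+at,\ v_0+a't)$ obtained as follows. Some accepting path of length at most $e^2$ has effect $(u_0,v_0)$. It passes through the base states of two closed walks, possibly empty, of total length at most $3e$ and total effect $(a,a')$. This set can be computed by reachability in a graph of polynomial size, and it clearly has the first property.

Now take an accepting path with effect $(u,v)$. Mark the first visit to each state and the end of the path. Between consecutive marks, delete simple cycles for as long as possible. The remaining path has length at most $e^2$ and visits the same states. Let $(u_0,v_0)$ be its effect. It suffices to choose $(a,a')$ such that each of the equations $a=0$, $a'=0$ and $a=a'$ holds only if it holds for the effects of all deleted cycles.

If every deleted cycle has equal components, take one with nonzero effect if there is one, and take $(0,0)$ otherwise. If not, take a deleted cycle $C$ with unequal components. It suffices on its own, unless one of its components is zero and that component is positive in another deleted cycle $C'$. In that case, one of $C+C'$ and $2C+C'$ has positive and unequal components. ∎
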